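\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\title[Radical endomorphisms and flags]{Adjoint action on radical
endomorphisms, flags and Dynkin quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\radE}{\mathrm{radEnd}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gl}{\mathrm{Gl}}

\begin{document}

\begin{abstract}
Let $Q$ be a connected acyclic quiver. Jensen and Su proved that $Q$ is
Dynkin precisely when, for every projective representation $P$, the group
$\Aut_{kQ}P$ has a dense orbit on the radical of $\End_{kQ}P$. We give a
short proof, valid over any algebraically closed field, which uses only
linear algebra and Gabriel's theorem. It repeats a single step, in which a
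leaf of the quiver is traded for a flag at the neighbouring vertex.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field, $Q$ a finite connected acyclic
quiver and $A=kQ$. For a finite dimensional projective $A$-module $P$, the
group $\Aut_AP$ acts by conjugation on the radical $\radE_AP$ of the algebra
$\End_AP$. We consider the question of when this action has a dense orbit.

For a linearly oriented quiver of type $\mathbb{A}$, this is the action of a
parabolic subgroup of a general linear group on its nilradical. A dense orbit
exists by Richardson's theorem \cite{R}, and Br\"ustle, Hille, Ringel and
R\"ohrle \cite{BHRR} described it explicitly. The other orientations in type
$\mathbb{A}$ give seaweed Lie algebras, and were treated by Jensen, Su and Yu
\cite{JSY}.

Jensen and Su \cite{JS}, working over $\mathbb{C}$, determined the quivers
for which a dense orbit always exists. The easy half of their answer is the
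following.

\begin{lemma}[\cite{JS}]\label{nondynkin}
If $Q$ is not Dynkin, then for some projective $P$ no $\Aut_AP$-orbit is
dense in $\radE_AP$.
\end{lemma}

Our purpose is to give a short proof of the other half.

\begin{theorem}[\cite{JS}]\label{main}
If $Q$ is Dynkin, then for every projective $P$ exactly one $\Aut_AP$-orbit
is dense and open in $\radE_AP$.
\end{theorem}

The only earlier proof we know is the one in \cite{JS}. It translates orbits
into modules over the quasi-hereditary algebra of Hille and Vossieck
\cite{HV}, constructs the rigid modules in type $\mathbb{A}$, and computes
homomorphisms between them. It then runs through the orientations at the
branch vertex, and in each case establishes a generic equivalence with a
representation space of a quiver having the same graph as $Q$. That
equivalence also holds for certain non-Dynkin quivers; we neither use nor
reprove it.

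We keep from \cite{JS} the aim of applying Gabriel's theorem to a quiver with
the same graph, the use of the opposite quiver, and the proof of Lemma
\ref{nondynkin}. The rest is replaced by an induction, which is the same in
types $\mathbb{A}$, $\mathbb{D}$ and $\mathbb{E}$ and assumes none of the
results above. To make induction possible, we allow flags at sinks and
sources and require the group to preserve them. A suitable leaf, carrying $m$
subspaces, can then be removed at the price of placing $m+1$ subspaces at its
neighbour. Some matrix entries are lost in this step, but a Nakayama argument
shows that they do not matter. Once no path of length two is left, we have an
ordinary quiver problem. Normalising one arrow at a time is in the spirit of
the matrix reductions of Roiter and Kleiner \cite{RK}, and reading a flag as
an arm of a quiver is a standard device, see for instance \cite{MWZ}.

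Section 1 fixes notation and introduces flagged quivers, and Section 2 gives
the criterion for an orbit to be dense. In Section 3 we state the reduction
step and deduce the main results from it. The reduction step is proved in
Section 4.

\section{Representation varieties and flagged quivers}

\subsection{Representation varieties}

All vector spaces are finite dimensional, and $\Hom$ and $\End$ without a
subscript are taken over $k$. We write $Q^{op}$ for $Q$ with its arrows
reversed. A vertex is {\it admissible} if it is a sink or a source, and a
{\it leaf} if it has valency one. The orbits of $\Gl(d)=\prod_i\Gl_{d_i}$ on
$\Rep(Q,d)=\bigoplus_{i\to j}\Hom(k^{d_i},k^{d_j})$ are the isomorphism
classes of representations of $Q$ with dimension vector $d$.

\begin{theorem}[\cite{G}]\label{gabriel}
If $Q$ is Dynkin, then $\Gl(d)$ has finitely many orbits on $\Rep(Q,d)$ for
every $d$. Otherwise there is a $d$ for which no orbit is dense.
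\end{theorem}

The second statement is Tits' dimension count: some $d\neq0$ has
$\dim\Gl(d)\leq\dim\Rep(Q,d)$, and the scalars act trivially. About the shape
of a Dynkin graph we need only that it is a tree with at most one vertex of
valency greater than two, and that such a vertex has valency three.

\subsection{Flagged quivers}

A {\it flag of length} $m\geq 0$ in a vector space $X$ is a chain of
subspaces $F^1\subseteq\dots\subseteq F^m$ of $X$. Its members may coincide,
and may equal $0$ or $X$. An endomorphism {\it preserves} the flag if it maps
each member into itself.

\begin{definition}
A {\it flagged quiver} $(Q,V)$ consists of a quiver $Q$ whose graph is a
tree and, for each vertex $i$, a vector space $V_i$ (possibly zero) with a
flag $F_i$ of length $m_i$. We require that $m_i=0$ unless $i$ is admissible.
\end{definition}

Write $i<j$ if $Q$ has a path of positive length from $i$ to $j$. Put
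$V=\bigoplus_iV_i$, let $L_i\subseteq\End(V_i)$ consist of the maps
preserving $F_i$, and define
$$
J=\bigoplus_{i<j}\Hom(V_i,V_j),\qquad
E=\Big(\bigoplus_iL_i\Big)\oplus J.
$$
Then $E$ is a subalgebra of $\End(V)$ and $J$ is a nilpotent ideal of $E$.
Here and below, a map defined on a direct summand is extended by zero. The
unit group $E^\times$ acts on $J$ by conjugation, and we call $x\in J$ a
{\it Richardson element} of $(Q,V)$ if its orbit is dense. Orbits are locally
closed and $J$ is irreducible, so a dense orbit is open and unique.

We denote by $\widehat Q$ the quiver obtained from $Q$ by attaching at each
vertex $i$ a {\it tail} $\bullet\to\cdots\to\bullet\to i$ with $m_i$ new
vertices.

\begin{lemma}\label{matrices}
Suppose that the graph of $Q$ is a tree, and let
$P=\bigoplus_iP_i\otimes V_i$, where $P_i$ is the indecomposable projective
at $i$. Then $\End_AP$ and $\radE_AP$ can be identified with $E$ and $J$ for
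the flagged quiver $(Q^{op},V)$ with all $m_i=0$.
\end{lemma}

\begin{proof}
The paths from $i$ to $j$ in $Q^{op}$ form a basis of $\Hom_A(P_i,P_j)$, and
composition is concatenation of paths. In a tree there is at most one such
path, so $\End_AP\cong E$. Since $J$ is nilpotent and
$E/J=\prod_i\End(V_i)$ is semisimple, $J$ is the radical.
\end{proof}

\section{A criterion for dense orbits}

Let $(Q,V)$ be a flagged quiver, and write $[e,x]=ex-xe$. The equivalence of
(i) and (ii) below is standard. Condition (iii), which comes from Nakayama's
lemma, is the one we shall verify.

\begin{lemma}\label{criterion}
For $x\in J$ the following are equivalent.
\begin{itemize}
\item[(i)] $x$ is a Richardson element.
\item[(ii)] $J=[E,x]$.
\item[(iii)] $J=[E,x]+Jx$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $E^\times$ is open in $E$, and the stabiliser of $x$ is a nonempty
open subset of the kernel of the linear map $E\to J$, $e\mapsto[e,x]$. Hence
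the orbit of $x$ has dimension $\dim[E,x]$, and (i) is equivalent to (ii).

Clearly (ii) implies (iii). Since $[e,x]x=[ex,x]$, we have
$[E,x]x\subseteq[E,x]$. Substituting (iii) into itself therefore gives
$J=[E,x]+Jx^r$ for all $r\geq1$. As $x$ is nilpotent, (ii) follows.
\end{proof}

\section{Main results}

Here is the reduction step. Its proof is given in Section 4.

\begin{theorem}\label{reduction}
Let $(Q,V)$ be a flagged quiver, $l$ a leaf with neighbour $v$, and $Q'$ the
quiver obtained by deleting $l$. Assume that $m_v=0$ and that $v$ is
admissible in $Q'$. Then there is a flagged quiver $(Q',V')$, with flags of
lengths
$$m'_v=m_l+1\qquad\text{and}\qquad m'_i=m_i\quad(i\neq v),$$
such that $(Q,V)$ has a Richardson element whenever $(Q',V')$ has one.
\end{theorem}

The leaf $l$ and its tail together have $m_l+1$ vertices, as does the new
tail at $v$. So $\widehat{Q'}$ and $\widehat Q$ have the same graph.

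\begin{theorem}\label{flagged}
If $\widehat Q$ is Dynkin, then the flagged quiver $(Q,V)$ has a Richardson
element.
\end{theorem}

\begin{proof}
We use induction on the number of vertices of $Q$.

Suppose first that every vertex is admissible. Then $Q$ has no path of length
two, so an element $x\in J$ is just a representation of $Q$ on the spaces
$V_i$. Extend it to a representation $M(x)$ of $\widehat Q$ by placing the
inclusions $F_i^1\to\dots\to F_i^{m_i}\to V_i$ on the tails. An isomorphism
$M(x)\to M(y)$ maps each $F_i^s$ onto itself, and so gives an element of
$E^\times$ conjugating $x$ to $y$. By Theorem \ref{gabriel}, $J$ is a finite
union of $E^\times$-orbits, and one of them is dense.

Now suppose that some vertex is not admissible. By induction it suffices to
find a leaf $l$ to which Theorem \ref{reduction} applies. Since $Q$ has at
least three vertices, the neighbour of a leaf has valency at least two in
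$Q$.

If some leaf $l$ of $Q$ has a neighbour $v$ of valency two in $\widehat Q$,
then $m_v=0$ and $v$ is a leaf of $Q'$, hence admissible in $Q'$.

Otherwise all leaves of $Q$ are adjacent to the unique vertex $v$ of valency
three in $\widehat Q$, and so every vertex of $Q$ other than $v$ is a leaf.
Then $v$ must be the vertex that is not admissible. Thus $m_v=0$, and three
arrows of $Q$ meet at $v$. Two of them both start or both end at $v$, and we
take $l$ to be the leaf on the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{flagged} to the flagged quiver of Lemma \ref{matrices}.
It has no tails, and $Q^{op}$ is Dynkin.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nondynkin}]
By Theorem \ref{gabriel} we can choose $d$ so that $\Rep(Q^{op},d)$ has no
dense orbit. Let $P=\bigoplus_iP_i^{d_i}$ and grade $\End_AP$ by path length.
The radical is the part of positive degree, the units of degree zero form
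$\Gl(d)$, and the part of degree one is $\Rep(Q^{op},d)$. Taking components
of degree one gives a linear surjection $\radE_AP\to\Rep(Q^{op},d)$,
$x\mapsto x_1$. It sends $gxg^{-1}$ to $g_0x_1g_0^{-1}$, where $g_0$ is the
component of $g$ of degree zero. A dense orbit in $\radE_AP$ would therefore
be mapped onto a dense orbit in $\Rep(Q^{op},d)$.
\end{proof}

\section{Proof of Theorem \ref{reduction}}

We first choose the map on the arrow between $l$ and $v$, and read off the
new flag from its centraliser. We then lift a Richardson element from $Q'$ to
$Q$.

\subsection{A single arrow}

Let $X$ and $Y$ be vector spaces and $F$ a flag of length $m$ in $X$. Let
$C\subseteq\End(X\oplus Y)$ be the algebra of all matrices
$$
z=\begin{pmatrix}f&0\\h&g\end{pmatrix}
$$
in which $f$ preserves $F$. For $a\in\Hom(X,Y)\subseteq C$ we have
$[z,a]=ga-af$.

\begin{lemma}\label{arrow}
There is a map $a:X\to Y$, with kernel $K\subseteq X$, which has the
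following properties.
\begin{itemize}
\item[(1)] $[C,a]=\Hom(X,Y)$.
\item[(2)] Let $S$ be $K\oplus Y$ or $Y$. Then $S$ has a flag of length
$m+1$ such that every endomorphism of $S$ preserving this flag is the
restriction of some $z\in C$ with $[z,a]=0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\dim X\leq\dim Y$, identify $X$ with a subspace of $Y$ and let $a$ be the
inclusion. Every map $X\to Y$ has the form $ga$, which gives (1). In (2) we
have $S=Y$, and we take the flag
$F^1\subseteq\dots\subseteq F^m\subseteq X$. If $g$ preserves it, put
$f=g|_X$ and $h=0$.

If $\dim X>\dim Y$, insert into $F$ a subspace $I$ of dimension $\dim Y$, so
as to obtain a flag $F'$ of length $m+1$. Write $X=K\oplus I$, identify $Y$
with $I$, and let $a$ be the projection along $K$. Each member of $F$
contains $I$ or is contained in $I$, and therefore
\begin{equation}\label{corner}
\text{every element of $\Hom(K,I)\subseteq\End(X)$ preserves $F$.}\tag{$*$}
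\end{equation}
The maps $ga$ fill out $\Hom(I,Y)$, and by \eqref{corner} the maps $af$
include $\Hom(K,Y)$. This gives (1).

For $S=K\oplus Y$, identified with $K\oplus I=X$, we take the flag $F'$. An
endomorphism $\varphi$ preserving $F'$ maps $I$ into itself, so
$$
\varphi=(g'\oplus g)+h\quad\text{with}\quad
g'\in\End(K),\ g\in\End(I),\ h\in\Hom(K,I).
$$
By \eqref{corner}, $f=g'\oplus g=\varphi-h$ preserves $F$, and clearly
$af=ga$. So the matrix $z$ with entries $f,g,h$ lies in $C$ and commutes with
$a$. It sends $(\kappa,\eta)\in K\oplus Y$ to $(g'\kappa,h\kappa+g\eta)$, so
it restricts to $\varphi$.

For $S=Y$, identified with $I$, we intersect the members of $F'$ with $I$. If
$g$ preserves the resulting flag, then $\varphi=0\oplus g$ preserves $F'$,
and the matrix $z$ just constructed restricts to $g$ on $Y$.
\end{proof}

\subsection{Removing the leaf}

\begin{proof}[Proof of Theorem \ref{reduction}]
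The dual of a flagged quiver is obtained by reversing the arrows and passing
to dual spaces and annihilator flags. Transposition is an anti-isomorphism
between the two algebras $E$, and it matches their ideals $J$ and their
Richardson elements. We may therefore assume that the arrow is $l\to v$.

Apply Lemma \ref{arrow} with $X=V_l$, $F=F_l$ and $Y=V_v$. Since $m_v=0$, we
have $C\subseteq E$. Define $(Q',V')$ by
$$
V'_v=\begin{cases}
K\oplus V_v&\text{if $v$ is a source of $Q'$,}\\
V_v&\text{otherwise,}
\end{cases}
$$
with the flag given by Lemma \ref{arrow}(2), leaving the spaces and flags at
the other vertices unchanged. Let $E'$ and $J'$ be its algebra and ideal.
Note that $V'\subseteq V$ and $aV'=0$. Write
$$J=\Hom(V_l,V_v)\oplus N,$$
where $N$ is the sum of the remaining blocks of $J$. As $N$ is a sum of
blocks and contains $J^2$, it is an ideal of $E$.

\medskip\noindent
{\bf Claim.} {\it Restriction to $V'$ maps $N$ onto $J'$, and the kernel of
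this map is contained in $Jx$ for every $x\in a+N$.}
\medskip

If $v$ is not a source of $Q'$, then it is a sink of $Q$. No block of $N$
involves $V_l$, so $N=J'$ and the claim is clear. If $v$ is a source of
$Q'$, put $W=\bigoplus_{j>v}V_j$. Then
$$
N=\Hom(V_l\oplus V_v,W)\oplus N_0,\qquad
J'=\Hom(K\oplus V_v,W)\oplus N_0,
$$
where $N_0$ is the sum of the blocks involving neither $l$ nor $v$. So
restriction is onto. An element of its kernel is a map $V_l\oplus V_v\to W$
vanishing on $K\oplus V_v$, which is the kernel of $a$ on $V_l\oplus V_v$. It
therefore equals $na$ for some $n\in\Hom(V_v,W)$. No block of $N$ has target
$V_v$, so $nN=0$ and $na=nx\in Jx$. This proves the claim.

Now let $x'$ be a Richardson element of $(Q',V')$. By the claim, and since
$aV'=0$, there is an $x\in a+N$ with $x|_{V'}=x'$. By Lemma \ref{arrow}(1) we
have $J=[C,x]+N$. In view of Lemma \ref{criterion}, it remains to show that
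$$N\subseteq[E,x]+Jx.$$

Let $n\in N$. By Lemma \ref{criterion}, $n|_{V'}=[e',x']$ for some
$e'\in E'$. We lift $e'$ to an element $e\in E$ with $e|_{V'}=e'$, one
component at a time. The component in $\End(V'_v)$ lifts to an element of $C$
commuting with $a$, by Lemma \ref{arrow}(2). The components in $L_i$ for
$i\neq l,v$ already lie in $E$ and commute with $a$. The component in $J'$
lifts to $N$, by the claim. Since $N$ is an ideal and $x\in a+N$, it follows
that $[e,x]\in N$. Thus $n-[e,x]$ lies in $N$ and vanishes on $V'$, and by
the claim it belongs to $Jx$.
\end{proof}

\begin{example}
Let $Q$ be the quiver of type $\mathbb{E}_6$
$$
\begin{array}{ccccccccc}
&&&&1\\
&&&&\uparrow\\
2&\to&3&\to&4&\leftarrow&5&\leftarrow&6
\end{array}
$$
with $(\dim V_1,\dots,\dim V_6)=(1,1,2,2,1,2)$ and all $m_i=0$. Under Lemma
\ref{matrices} this is the example used in \cite{JS} to illustrate their
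longest case, Case C.

Removing $2$ leaves the plane $V_3$ with a line, the image of $V_2$. Removing
$6$ replaces $V_5$ by the plane $K\oplus V_5$ with the line $V_5$, where $K$
is the kernel of a surjection $V_6\to V_5$. Removing $1$ leaves the plane
$V_4$ with a line, the kernel of a surjection $V_4\to V_1$. What remains is
$$k^2\longrightarrow k^2\longleftarrow k^2$$
with one line in each plane. Its Richardson elements are the pairs of
isomorphisms for which the three lines become distinct in the middle plane.
Adding to such a pair the three maps $a$ chosen along the way gives a
Richardson element of $(Q,V)$.
\end{example}

\end{document}
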